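\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\def\pa{\partial}
\def\Q{\mathcal{Q}}
\def\I{\mathcal{I}}
\def\PP{\mathcal{P}}
\def\HH{\mathcal{H}^+}

\begin{document}
\title{Positive mass excludes a big crunch\\ in spherical scalar field collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a smooth potential with a Minkowski vacuum, or with an anti-de Sitter vacuum above the Breitenlohner--Freedman bound. We allow $V$ to be negative, and even to tend to $-\infty$ exponentially. We study spherically symmetric solutions of the Einstein--scalar field system whose data are of arbitrary size and are vacuum near infinity. We prove that if time-symmetric data have nonnegative mass, then every solution containing a trapped surface has a complete infinity and a regular event horizon obeying the sharp Penrose inequality. This rules out the violation of cosmic censorship by a ``big crunch'' proposed by Hertog, Horowitz and Maeda, and answers a question left open by Dafermos. In the anti-de Sitter case, the positivity hypothesis is also necessary.
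\end{abstract}

Black holes are expected to shield distant observers from the non-linear dynamics of matter. This is hardest to justify when the energy density of the matter has no sign. On a fixed Schwarzschild or Reissner--Nordstr\"om background, Dafermos and Rodnianski~\cite{DR} proved decay for small spherically symmetric solutions of $\Box_g\phi=O(|\phi|^p)$, $p>4$, with no sign condition on the non-linearity. On Schwarzschild and slowly rotating Kerr, global existence has since been obtained for all $p>1+\sqrt2$ without symmetry~\cite{LMSTW}. The introduction of~\cite{DR} also draws attention to the self-gravitating, large data problem, which is the subject of the present paper:
\begin{align}
R_{\mu\nu}-\tfrac12g_{\mu\nu}R&=2T_{\mu\nu},\label{E1}\\
\Box_g\phi&=\nabla V(\phi),\\
T_{\mu\nu}&=\pa_\mu\phi\cdot\pa_\nu\phi-\tfrac12g_{\mu\nu}\pa^\lambda\phi\cdot\pa_\lambda\phi-g_{\mu\nu}V(\phi).\label{E3}
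\end{align}

Weak cosmic censorship asserts that infinity is generically complete~\cite{Chr1}. For spherically symmetric asymptotically flat solutions with $V\ge0$, one trapped surface suffices for completeness~\cite{D1,D2}. The only remaining danger is then a naked singularity at the centre, and for $V=0$ Christodoulou showed these to be unstable~\cite{Chr2}. The argument depends on the monotonicity of the Hawking mass. This is lost when $V$ falls below its vacuum value, as the potentials of supergravity and string theory commonly do.

Such potentials may still obey a positive mass theorem~\cite{Bou,Tow}. Hertog, Horowitz and Maeda~\cite{HHM1} argued that some of them nevertheless violate cosmic censorship for an open set of spherically symmetric data, because a singular region forms which is too large to be enclosed by a black hole of the available mass. Their argument concerned anti-de Sitter (AdS) asymptotics, and they suspected the same in the asymptotically flat case. Dafermos~\cite{D2} proved that if $V$ is bounded below, no naked singularity can arise away from the centre. He left open whether infinity is complete, noting that the horizon might itself run out to $r=\infty$ \cite[\S\S5--6]{D2}. Hertog, Horowitz and Maeda then found a gap in their construction and reformulated the problem~\cite{HHM2}: \emph{in a theory with positive mass, can localized data produce a big crunch, that is, a singularity which reaches infinity in finite time?}

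We show that the answer is no, for both kinds of asymptotics. Our main result (Theorem~\ref{main}) assumes only that time-symmetric, spherically symmetric data have nonnegative mass. It concludes that any development containing a trapped sphere has a complete infinity, and that its event horizon is no larger than that of the Schwarzschild(--AdS) solution of the same mass. The marginal potentials of~\cite{HHM1} are included, as are the exponential potentials of supergravity, which are unbounded below. In the AdS case we also prove the converse (Theorem~\ref{conv}). Thus, in spherical symmetry, \emph{trapped surfaces guarantee a complete AdS boundary if and only if the positive mass theorem holds.}

For the Klein--Gordon potential, Holzegel and Smulevici~\cite{HS2} proved completeness and decay for small perturbations of Schwarzschild--AdS. For general potentials, recent work has tested cosmic censorship through the Penrose inequality for initial data. Folkestad~\cite{Fol} found violations of that inequality, and Engelhardt and Nally~\cite{EN} proved it when $V$ is bounded below in terms of a superpotential; see also~\cite{ME}. Our concern is with the evolution, and we claim no novelty for the inequality at the level of initial data. Crunches are known to occur when a false vacuum decays~\cite{CDL}, and under non-standard boundary conditions~\cite{HH}. Our converse is a quantitative, spherically symmetric version of the focusing arguments for positive mass in~\cite{PSW,Woo,GW,PaSW}.

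The proof starts from a simple fact. Along a radial null ray of either family, the Hawking mass obeys the same ordinary differential equation as on a time-symmetric slice. Following~\cite{HHM1}, we split the total mass into two terms which scale linearly and cubically under dilations. We show that positivity of mass forces every \emph{tail} of the cubic term to be nonnegative. Applied on ingoing rays, this says that light escapes at least as fast as in the vacuum solution of the same mass. Applied on broken null paths, which follow the horizon and then turn outwards, it gives energy bounds uniform in time. Two extension principles, one in the interior and one at the AdS boundary, turn these bounds into completeness.

We do not address the genericity of naked singularities at the centre, nor the convergence of the exterior to a static solution.

\section{Spherical symmetry}
Let $\phi$ take values in $\mathbb R^N$ and let $V\in C^\infty(\mathbb R^N)$. Translating $\phi$ and rescaling $g$, we normalize the vacuum by
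\[
\nabla V(0)=0,\qquad V(0)=-\tfrac32k,\qquad k\in\{0,1\}.
\]
Thus $k=0$ is the asymptotically flat case and $k=1$ the AdS case. Put $W=V+\frac32k$. Throughout the paper we assume
\begin{gather}
V(\phi)\ge-Ce^{C|\phi|}\quad\text{for some }C,\label{growth}\\
\nabla^2V(0)>-\tfrac94\quad\text{if }k=1.\label{BF}
\end{gather}
The second condition is the Breitenlohner--Freedman bound.

For $g=-\Omega^2du\,dv+r^2d\sigma_{\mathbb S^2}$, the system \eqref{E1}--\eqref{E3} becomes
\begin{align}
\pa_u(rr_v)=\pa_v(rr_u)&=-\tfrac14\Omega^2(1-2r^2V),\label{rw}\\
r\phi_{uv}+r_u\phi_v+r_v\phi_u&=-\tfrac14r\Omega^2\nabla V,\label{pw}\\
\pa_u(\Omega^{-2}r_u)&=-r\Omega^{-2}|\phi_u|^2,\label{Ru}\\
\pa_v(\Omega^{-2}r_v)&=-r\Omega^{-2}|\phi_v|^2,\label{Rv}\\
\pa_u\pa_v\log\Omega^2&=\tfrac12r^{-2}\Omega^2+2r^{-2}r_ur_v-2\phi_u\cdot\phi_v.\label{Ow}
\end{align}
Rays of constant $u$ are outgoing, and rays of constant $v$ are ingoing. We shall always have $r_u<0$. Define
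\[
m=\frac r2\left(1+4\Omega^{-2}r_ur_v\right),\qquad \mu=\frac{2m}r,\qquad
\varpi=m+\frac k2r^3,\qquad \kappa=-\frac{\Omega^2}{4r_u}.
\]
Then
\begin{equation}\label{first}
r_v=\kappa(1-\mu),\qquad
\pa_u\log\kappa=\frac{r|\phi_u|^2}{r_u},\qquad
\pa_vm=\frac{r^2|\phi_v|^2}{2\kappa}+r^2Vr_v.
\end{equation}
Along any ingoing or outgoing segment on which $dr\ne0$,
\begin{equation}\label{ode}
\frac{dm}{dr}=\frac12(1-\mu)r^2\left|\frac{d\phi}{dr}\right|^2+r^2V(\phi).
\end{equation}
Equation \eqref{ode} is also the constraint for time-symmetric data with metric $(1-\mu)^{-1}dr^2+r^2d\sigma_{\mathbb S^2}$.

The vacuum solution of mass $M\in\mathbb R$ is
\begin{equation}\label{vac}
\phi=0,\qquad g=-f\,dt^2+f^{-1}dr^2+r^2d\sigma_{\mathbb S^2},\qquad f=1+kr^2-\frac{2M}r.
\end{equation}
For large $r$ we use the null coordinates $u+v=t$, $v-u=\int dr/f$, in which $\kappa=1$. If $k=1$, we place $r=\infty$ at $u=v$.

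We call a smooth spherically symmetric initial data set on $\Sigma=\mathbb R^3$ or $\Sigma=\mathbb R\times\mathbb S^2$ \emph{admissible}, with mass $M$, if it agrees on one end with the slice $t=0$ of \eqref{vac}, and if $r_u<0$ on $\Sigma$. The last condition is the usual exclusion of anti-trapped spheres~\cite{D2}. Nothing, not even completeness, is assumed at a second end.

\section{Local existence}\label{local}
Given admissible data, we extend the above null coordinates smoothly so that $u+v=0$ on $\Sigma$. If $\Sigma=\mathbb R^3$, we continue $u$ by requiring that $u-v$ equal a constant $L$ on the centre $\Gamma$. If $k=1$, we continue $v$ by requiring $v=u$ at infinity. Developments then lie in a fixed region $\PP$ of the plane, given by the following conditions: $u+v\ge0$; $u-v\le L$ if $\Sigma=\mathbb R^3$, and $u<\sup_\Sigma u$ otherwise; and $v\le u$ if $k=1$.

For $k=1$ we need boundary conditions. Set
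\[
x=u-v,\qquad D=\pa_u+\pa_v,\qquad \rho=1/r,\qquad \ell=\log\rho_u,\qquad \psi=r\phi.
\]
On a region $\Delta=\{v_1\le v\le v_2,\ v\le u\le u_2\}$, let $Z$ and $X$ be the spaces with norms
\begin{align*}
\|\ell\|_Z&=\|\ell\|_{L^\infty}+\|\ell_u\|_{L^\infty},\\
\|\psi\|_X&=\sup_v\|\psi_u(\cdot,v)\|_{L^2}+\sup_u\|\psi_v(u,\cdot)\|_{L^2}+\|\sqrt x\,\psi_u\|_{L^\infty}.
\end{align*}
Elements of $X$ are required to be continuous and to vanish at $x=0$.

A \emph{development} is a relatively open past subset $\Q\subset\PP$ containing the initial curve, together with a smooth solution attaining the data. When $k=1$, we write $\I=\Q\cap\{u=v\}$. Smoothness is then required only off $\I$, while at $\I$ we require
\begin{equation}\label{bc}
\rho|_\I=0,\qquad \varpi|_\I=M,\qquad D^j(\ell,\psi)\in Z\times X\quad\text{for all }j\ge0,
\end{equation}
on every region $\Delta\subset\Q\setminus\Gamma$. These are the standard reflecting (Dirichlet) conditions; compare~\cite{HS1,HW}.

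Two developments agree where both are defined. Away from $\I$ this is the classical local uniqueness theorem~\cite{CBG}, and at $\I$ it is proven in Section~\ref{nonlin}. The union of all developments is the \emph{maximal development}, which we denote by $\Q$ from now on. Every ingoing ray starts on $\Sigma$ or on $\I$, so \eqref{Ru} gives $r_u<0$ throughout.

We shall use two extension principles, both proven in Section~\ref{extsec}.

\begin{proposition}\label{int}
Let $\mathcal R=[u_1,u_2]\times[v_1,v_2]\subset\PP$ be disjoint from the lines representing the centre and infinity, and let $q=(u_2,v_2)$. If $\mathcal R\setminus\{q\}\subset\Q$ and $r_v\ge0$ there, then $q\in\Q$.
\end{proposition}

For $V$ bounded below, this is the theorem of~\cite{D2}. The lower bound is essential to the argument given there; see also~\cite{LM}.

\begin{proposition}\label{bdy}
Let $k=1$. For every $\Lambda$ there is a $\delta_0=\delta_0(\Lambda,M,V)>0$ with the following property. Suppose that $S=[v_1,v_1+\delta]\times\{v_1\}\subset\Q\setminus\Gamma$, with $v_1>0$ and $0<\delta\le\delta_0$, and that
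\[
\mathcal N(S):=\sup_S\left(|\ell|+|\ell_u|+\sqrt x\,|\psi_u|\right)+\|\psi_u\|_{L^2(S)}\le\Lambda.
\]
Then $\{v_1\le v\le u\le v_1+\delta\}\subset\Q$.
\end{proposition}

\section{The main theorem}
We first recall what it means for infinity to be complete.

If $k=1$, then $\kappa=\rho_u$ on $\I$, by \eqref{first} and $D\rho|_\I=0$. Denote this boundary value by $a(v)$. The metric $r^{-2}g$ induces $-dt^2+d\sigma_{\mathbb S^2}$ on the boundary, where $t(v)=\int_0^v2a$. We put $|\I|=\sup_\I t$, and call $\I$ \emph{complete} if $|\I|=\infty$.

If $k=0$, let $\I$ be the set of outgoing rays on which $r$ is unbounded, and let $J^-(\I)$ be their union. Fix $u_0$ such that the solution is given by \eqref{vac} in $\{u\le u_0\}$. Normalize the affine parameter on ingoing rays so that $r$ has derivative $-1$ at $u=u_0$. Following~\cite{Chr1}, we call $\I$ \emph{complete} if the affine length of these rays in $\Q\cap\{u\ge u_0\}$ tends to $\infty$ as $v\to\infty$. In this case we set $a=1$.

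Our hypothesis on the potential is a weak form of the positive mass theorem:
\[
\text{\emph{Every time-symmetric admissible data set on $\mathbb R^3$ has $M\ge0$.}}\tag{PM}
\]

\begin{theorem}\label{main}
Let $k\in\{0,1\}$, and let $V$ satisfy \eqref{growth}, \eqref{BF} and \emph{(PM)}. Let $\Q$ be the maximal development of an arbitrary admissible data set of mass $M$.
\begin{enumerate}
\item Suppose $\Q\ne J^-(\I)$. This holds in particular if $\Q$ contains a trapped or marginally trapped sphere. Then $\I$ is complete. The future boundary $\HH$ of $J^-(\I)$ is an outgoing ray in $\Q$ which meets all sufficiently late ingoing rays, and
\begin{equation}\label{pen}
r+kr^3\le2M\qquad\text{on }\HH.
\end{equation}
\item Suppose $\Sigma=\mathbb R^3$ and $\I$ is incomplete. Then $\Gamma$ ends at a point $b\in\PP\setminus\Q$, and $\Q=J^-(\I)=\PP\cap\{u<u(b)\}$. That is, $\I$ is cut off by the light cone of a first singularity at the centre.
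\end{enumerate}
\end{theorem}

Equality holds in \eqref{pen} for Schwarzschild and Schwarzschild--AdS. The converse reads as follows.

\begin{theorem}\label{conv}
Let $k=1$. If an admissible data set contains a trapped sphere and has $M<0$, then $|\I|\le\pi$. If \emph{(PM)} fails, such data sets exist.
\end{theorem}

Both conditions on the data in Theorem~\ref{conv} are open.

\section{Proof of Theorem~\ref{main}: The global argument}
A \emph{profile} is a continuous, piecewise smooth map $\phi:[r_0,\infty)\to\mathbb R^N$, $r_0\ge0$, with $\phi\to0$ at infinity and $\int r^4|\phi'|^2dr<\infty$. To a profile we associate
\begin{gather*}
\gamma(r)=\exp\Big(-\int_r^\infty s|\phi'|^2ds\Big),\\
K(r)=\int_r^\infty(1-\gamma)\,ds,\qquad
U(r)=\int_r^\infty s^2\big(3k+2\gamma V(\phi)\big)\,ds.
\end{gather*}
These integrals converge, in view of $3k+2\gamma V=3k(1-\gamma)+2\gamma W$, the bound $1-\gamma(r)\le\int_r^\infty s|\phi'|^2$, and Hardy's inequality
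\begin{equation}\label{hardy}
\int_r^\infty s^2|\phi|^2ds\le\frac49\int_r^\infty s^4|\phi'|^2ds.
\end{equation}
Equation \eqref{ode} can be written
\begin{equation}\label{ode2}
\big(\gamma\,(r-2m)\big)'=\gamma\,(1-2r^2V).
\end{equation}
Since $r^3(1-\gamma)\to0$, the solution with $\varpi\to M$ is
\begin{equation}\label{id}
\gamma\,(r-2m)=r+kr^3-2M+K(r)+U(r).
\end{equation}
Clearly $K\ge0$. The hypothesis (PM) enters only through the next result, which is proven in Section~\ref{profsec}.

\begin{theorem}\label{prof}
Assume \emph{(PM)}.
\begin{enumerate}
\item For every profile, $U(r)\ge0$ for all $r\ge r_0$.
\item Let $k=1$. For every $E\ge1$ there exist $R>E$ and $C$, depending only on $E$ and $V$, such that every profile with
\begin{equation}\label{Ebd}
r_0\le E,\qquad K(r_0)+U(r_0)\le E
\end{equation}
satisfies $\gamma(R)\ge\frac12$ and $\int_R^\infty s^4|\phi'|^2ds\le C$.
\end{enumerate}
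\end{theorem}

Let $v_0=0$ if $k=1$, and $v_0=-u_0$ if $k=0$. On an ingoing ray with $v\ge v_0$, the field $\phi$, viewed as a function of $r$, is a profile. (If $k=0$ we extend it by zero.) For this profile $\varpi\to M$, and $\gamma=\kappa/a$ by \eqref{first}. Hence \eqref{id} and Theorem~\ref{prof} give the basic inequality
\begin{equation}\label{speed}
r_v\ge a(v)f(r)\qquad\text{for }v\ge v_0.
\end{equation}

\subsection{The event horizon}
\begin{lemma}\label{escape}
Let $k=0$ and $p\in\Q\setminus\Gamma$, with $v(p)\ge v_0$ and $r(p)>2M$. Then the outgoing ray from $p$ remains in $\Q$ for all $v$, and $r\to\infty$ along it.
\end{lemma}
\begin{proof}
We may assume $u(p)>u_0$. The past edges of the strip $[u_0,u(p)]\times[v(p),\infty)$ lie in $\Q$, and $r\ge r(p)$ on its ingoing edge. By \eqref{speed}, we have $r\ge r(p)$ and $r_v\ge\min\{f(r(p)),1\}>0$ on the part of the strip in $\Q$. If the strip were not contained in $\Q$, a missing point minimizing $u+v$ would contradict Proposition~\ref{int}.
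\end{proof}

For both values of $k$, there is a $u_*\le\infty$ such that
\[
J^-(\I)=\PP\cap\{u<u_*\}.
\]
For $k=1$, this holds because $\Q$ is an open past set. For $k=0$, a ray on which $r$ is unbounded must extend to $v=\infty$, since $r_u<0$. All earlier rays then belong to $\I$, and so do all nearby rays, by Lemma~\ref{escape}. By \eqref{Rv}, the inequality $r_v\le0$ persists along an outgoing ray. Thus $r_v>0$ in $J^-(\I)$, and trapped or marginally trapped spheres lie outside it. Set $v_*=\infty$ if $k=0$, and $v_*=u_*$ if $k=1$.

We shall prove that $\I$ is complete in the two cases
\[
\text{(A)}\quad \Q\ne J^-(\I),\qquad\qquad \text{(B)}\quad \Sigma=\mathbb R^3\ \text{ and }\ u_*=\infty.
\]
The second statement of the theorem then follows, with $b=(u_*,u_*-L)$.

In case (A), $\Q$ contains a point $(u_*,v_p)$ off $\Gamma$ and $\Sigma$. The whole segment $\{u_*\}\times[v_p,v_*)$ then lies in $\Q$. Indeed, a first missing point would be the future corner of a thin rectangle to which Proposition~\ref{int} applies. This proves the assertion on the extent of $\HH=\Q\cap\{u=u_*\}$.

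We now construct profiles satisfying \eqref{Ebd}. In case (A), fix a small $\epsilon>0$. Take a point $(u,v)\in\Q\setminus\I$ with $u_*-\epsilon\le u<u_*$ and $v>\max\{v_p,v_0\}$. Follow the outgoing ray from $(u,v_p)$ to $(u,v)$, and then the ingoing ray through $(u,v)$ backwards to infinity. Along this path $r$ increases strictly and \eqref{ode} holds, so it defines a profile with $\varpi\to M$. At its initial point, \eqref{id} gives
\[
K(r_0)+U(r_0)\le2|M|+|r-2m|(u,v_p).
\]
By compactness of $[u_*-\epsilon,u_*]\times\{v_p\}$, the bounds \eqref{Ebd} hold with $E$ independent of $u$ and $v$. As $u\uparrow u_*$, these paths exhaust the part of the ingoing ray lying in $J^-(\I)$.

In case (B), every ingoing ray reaches $\Gamma$. We use the ray itself, for which \eqref{id} gives $K(0)+U(0)=2M$.

\subsection{The case $k=0$}
In case (A), Lemma~\ref{escape} shows that $r\le2M$ on $\HH\cap\{v\ge v_0\}$. Since $r$ is nondecreasing along $\HH$, this proves \eqref{pen}.

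The normalized affine length element on an ingoing ray is $\kappa|dr|=\gamma|dr|$. By \eqref{Ebd} and $U\ge0$, the integral of $(1-\gamma)|dr|$ over the part of the ray in $J^-(\I)$ is at most $E$. In both cases, the affine length of the part $u_0\le u<u_*$ is therefore at least
\[
r(u_0,v)-2|M|-E.
\]
This tends to $\infty$, so $\I$ is complete.

\subsection{The case $k=1$}
We apply the second part of Theorem~\ref{prof} to the above profiles. Together with Cauchy--Schwarz, \eqref{hardy} and \eqref{id}, it gives constants $R$ and $C$ such that
\begin{equation}\label{far}
\tfrac12a\le\kappa\le a,\qquad |\varpi|\le C,\qquad |\phi|\le Cr^{-3/2},\qquad \int r^4\Big|\frac{d\phi}{dr}\Big|^2dr\le C
\end{equation}
on the part $\{r\ge R,\ u\le u_*\}$ of every sufficiently late ingoing ray.

\medskip\noindent
\emph{Step 1: In case (B), or if $r$ is bounded on $\HH$, then $|\I|=\infty$.}
In case (A), enlarge $R$ so that $R>\sup_{\HH}r$. Every late ingoing ray then contains a point $(u,v)$ with $r=R$ and $u<u_*$. The outgoing ray from this point stays in $\{r\ge R\}$ and reaches $\I$ at $(u,u)$. Along it,
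\[
-\rho_v=\kappa(1+\rho^2-2\varpi\rho^3)\le Ca.
\]
Hence $|\I|\ge t(u)\ge t(v)+2/(CR)$. Letting $v\to v_*$ gives $|\I|=\infty$.

\medskip\noindent
\emph{Step 2: In case (A), inequality \eqref{pen} holds.}
Suppose instead that $f(r)>0$ at a point of $\HH$. Then $f>0$ from that point on, and $dr/dt\ge f/2$ along $\HH$ for $v\ge0$, by \eqref{speed}. Since $\int^\infty dr/f<\infty$, we conclude that $|\I|<\infty$. By Step 1, $r\to\infty$ along $\HH$. We shall show that $\I$ then extends beyond $u_*$.

Choose $v_1>0$ so that $r\ge R$ and \eqref{far} hold on
\[
\mathcal D=\{v_1\le v\le u\le u_*,\ v<u_*\},
\]
and let $S_v=[v,u_*]\times\{v\}$. In the variables of Section~\ref{local}, equations \eqref{rw} and \eqref{pw} read
\begin{equation}\label{red}
\ell_v=G,\qquad \psi_{uv}+x^{-2}H\psi=0,
\end{equation}
where
\begin{equation}\label{GH}
G=-2\kappa\Big(\rho-3\varpi\rho^2+\frac W\rho\Big),\qquad
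H=\frac{\kappa\rho_ux^2}{\rho^2}\big(2+2\varpi\rho^3-2W+\mathbf m(\phi)\big),
\end{equation}
and $\mathbf m(\phi)=\int_0^1\nabla^2V(s\phi)\,ds$. Equations \eqref{first} and \eqref{ode} give
\begin{equation}\label{kv}
\pa_u\log\kappa=-\frac{\rho|\phi_u|^2}{\rho_u},\qquad
\pa_u(\kappa\varpi)=-\kappa\Big(\frac{(1+\rho^2)|\phi_u|^2}{2\rho^2\rho_u}+\frac{\rho_uW}{\rho^4}\Big).
\end{equation}

Since $S_{v_1}$ is a compact subset of $\Q\setminus\Gamma$, we have $\mathcal N(S_{v_1})<\infty$. By \eqref{far}, $|G|\le Ca$, and $\int a\,dv\le|\I|/2<\infty$. Hence $\ell$ is bounded on $\mathcal D$. It follows that $\rho_u$, $\rho/x$, $a$ and $\kappa$ are bounded above and below. Now \eqref{far} and \eqref{hardy} yield
\[
\|\psi_u\|_{L^2(S_v)}\le C,\qquad |\psi|\le C\sqrt x,\qquad |H|\le C.
\]
Integrating $|\psi_{uv}|\le Cx^{-3/2}$ in $v$ from $S_{v_1}$ gives $\sqrt x\,|\psi_u|\le C$, and so $|\phi_u|\le C\sqrt x$. By \eqref{kv}, $|\kappa_u|\le Cx^2$ and $|\pa_u(\kappa\varpi)|\le C/x$. Thus $G_u$ is bounded, and integrating in $v$ once more bounds $\ell_u$.

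We have shown that $\mathcal N(S_v)\le\Lambda$ for all $v\in[v_1,u_*)$, with $\Lambda$ independent of $v$. Choose $v$ with $u_*-v<\frac12\delta_0(2\Lambda,M,V)$. As $\Q$ is open, $S_v$ can be prolonged slightly beyond $u_*$ while keeping $\mathcal N\le2\Lambda$. Proposition~\ref{bdy} then gives $(u_*,u_*)\in\I$, which contradicts the definition of $u_*$.

\medskip
By Step 2, $r$ is bounded on $\HH$, so Step 1 gives completeness. Theorem~\ref{main} is thus reduced to Theorem~\ref{prof} and Propositions~\ref{int} and~\ref{bdy}.

\section{Proof of Theorem~\ref{prof}}\label{profsec}
\subsection{Positivity}
We first show that $U(0)\ge0$ for every profile on $[0,\infty)$. This is the scaling argument of~\cite{HHM1}, with an extra step ensuring that the profile defines a Riemannian metric.

Suppose $U(0)<0$. The functional $U(0)$ is continuous in the norm $\big(\int(1+s^4)|\phi'|^2\big)^{1/2}$. We may therefore assume that $\phi$ is smooth, compactly supported, and constant near $0$. Put
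\[
J(r)=-2\int_0^rs^2\gamma V\,ds.
\]
For large $r$ we have $J=kr^3-U(0)>0$. Let $r_1$ be the largest zero of $J$. If $r_1>0$, then $J'(r_1)\ge0$, so $V(\phi(r_1))\le0$. In that case replace $\phi$ on $[0,r_1]$ by the constant $\phi(r_1)$. This makes $J$ nonnegative on $[0,r_1]$, and adds a nonnegative constant to $J$ on $[r_1,\infty)$. So we may assume that $J\ge0$ everywhere and that still $U(0)<0$.

By \eqref{ode2}, the solution of \eqref{ode} with $m(0)=0$ satisfies
\[
\gamma\,(r-2m)=\int_0^r\gamma\,ds+J>0\qquad(r>0).
\]
It therefore defines time-symmetric data on $\mathbb R^3$, and $2M=K(0)+U(0)$ by \eqref{id}. The same is true of the dilated profile $\phi(r/\lambda)$, for which
\[
2M=\lambda K(0)+\lambda^3U(0).
\]
Fix $\lambda$ so large that this is negative. Smoothing the corner preserves the strict inequalities $\mu<1$ and $M<0$, and we have contradicted (PM).

Now take any profile and any $r\ge r_0$ with $r>0$. Apply what we have just proven to the profile which equals $\phi$ on $[r,\infty)$ and is constant on $[0,r]$. We obtain
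\[
0\le U(r)+r^3\Big(k+\frac23\gamma(r)V(\phi(r))\Big)=U(r)-\frac r3U'(r).
\]
Thus $r^{-3}U(r)$ is nonincreasing. It tends to $0$ at infinity, so it is nonnegative. This proves the first statement.

\subsection{Coercivity}
Let $k=1$ and assume \eqref{Ebd}. Then $K(r_0)\le E$. Since $\gamma$ is nondecreasing, $(r-r_0)(1-\gamma(r))\le E$. For $r\ge4E$ this gives
\[
1-\gamma(r)\le\frac{4E}{3r}\le\frac13,\qquad \int_r^\infty s|\phi'|^2ds=-\log\gamma(r)\le\frac{2E}r.
\]
Cauchy--Schwarz on dyadic intervals then gives $|\phi(r)|\le5\sqrt{E/r}$.

By \eqref{BF}, there is a $\theta\in(0,\frac94)$ with $2W(\phi)\ge-\theta|\phi|^2$ for small $\phi$. Fix $\eta>0$ with $c:=1-\eta-\frac49\theta>0$. Choose $R\ge4E$, depending only on $E$ and $V$, so that this lower bound on $W$ and the bound $\gamma\ge1-\eta$ hold on $[R,\infty)$. Integrating $3s^2(1-\gamma)$ by parts and using \eqref{hardy}, we find
\[
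U(R)=\int_R^\infty\gamma\big(s^4|\phi'|^2+2s^2W\big)ds-R^3\big(1-\gamma(R)\big)\ge c\int_R^\infty s^4|\phi'|^2ds-R^3.
\]

It remains to bound $U(R)$ from above. Write
\begin{equation}\label{split}
U(r_0)=U(R)+R^3-r_0^3+\gamma(R)I,\qquad I=2\int_{r_0}^Rs^2V\frac{\gamma(s)}{\gamma(R)}\,ds.
\end{equation}
The number $I$ depends only on the restriction of $\phi$ to $[r_0,R]$. Let $\bar\phi$ equal $\phi$ on $[r_0,R]$, go linearly to $0$ on $[R,2R]$, and vanish thereafter. For this profile, $\bar U(R)\le C$ and $\bar\gamma(R)\ge1/C$, while $\bar U(r_0)\ge0$. Formula \eqref{split} for $\bar\phi$ therefore gives $I\ge-C$. The same formula for $\phi$ now gives $U(R)\le E+C$, as required.\qed

\begin{remark}
Condition \emph{(PM)} holds whenever $V\ge\frac12|\nabla P|^2-\frac32P^2$ for a $C^1$ function $P$ with $P(0)^2=k$, as in~\cite{Bou,Tow}. Indeed,
\[
(\gamma r^3P^2)'=\gamma r^2\big(|rP\phi'+\nabla P|^2+3P^2-|\nabla P|^2\big)\ge-2\gamma r^2V,
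\]
which integrates to $U(0)\ge0$. For example, $P=\cosh\phi$ gives the supergravity potential $V=-1-\frac12\cosh2\phi$ of~\cite{HH}. It satisfies all the hypotheses of Theorem~\ref{main}.
\end{remark}

\section{The extension principles}\label{extsec}
\subsection{Proof of Proposition~\ref{int}}
All quantities are bounded on the past edges of $\mathcal R$. By monotonicity, $r$ is bounded above and below on $\mathcal R\setminus\{q\}$. From \eqref{first} and Cauchy--Schwarz,
\[
|\phi(u,v)-\phi(u_1,v)|^2\le\log\frac{r(u_1,v)}{r(u,v)}\cdot\log\frac{\kappa(u_1,v)}{\kappa(u,v)}.
\]
Thus $\kappa$ is very small wherever $\phi$ is large:
\begin{equation}\label{gauss}
\kappa\le Ce^{-c|\phi|^2}.
\end{equation}

Let $\Phi$ be the maximum of $|\phi|$ on a segment $\{u\}\times[v_1,v]\subset\mathcal R\setminus\{q\}$. Since $r_v\ge0$, we have $m\le r/2$. Integrating the last equation of \eqref{first} and using \eqref{growth}, we obtain
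\[
\int_{v_1}^v\kappa^{-1}|\phi_v|^2dv'\le Ce^{C\Phi}.
\]
Suppose $\Phi\ge1+\max|\phi(\cdot,v_1)|$. Then there is a subinterval on which $|\phi|\ge\Phi-1$ and across which $|\phi|$ changes by $1$. By \eqref{gauss}, the left hand side is at least $c\,e^{c(\Phi-1)^2}$. Hence $\Phi\le C$, and $\phi$ is bounded.

The right hand side of \eqref{rw} equals $\kappa r_u(1-2r^2V)$. Integrating in $u$ bounds $r_v$, and integrating in $v$ bounds $|\log(-r_u)|$. Equation \eqref{pw} is now a linear system for $(\phi_u,\phi_v)$ with bounded coefficients and source. Gronwall's inequality in $u+v$ bounds both derivatives. Then \eqref{first} bounds $\log\kappa$, and hence $\log\Omega$. Finally, \eqref{Ow} bounds the first derivatives of $\Omega$, and \eqref{rw}, \eqref{Ru}, \eqref{Rv} bound the second derivatives of $r$. The standard continuation criterion \cite[Proposition~1.1 and Property~1.1]{D2} says that a solution extends to $q$ if $r^{-1}$, $\Omega^{-1}$, the $C^1$ norms of $\Omega$ and $\phi$, and the $C^2$ norm of $r$ are bounded on $\mathcal R\setminus\{q\}$. So $q\in\Q$.\qed

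\subsection{The linear problem at infinity}
The local theory in~\cite{HS1,HW} concerns quadratic potentials, so we give a proof of Proposition~\ref{bdy}. The use of an energy norm together with a weighted pointwise bound on $\psi_u$ follows~\cite{HW}.

Translating coordinates, we work on
\[
\Delta=\{0\le v\le s,\ v\le u\le\delta\},\qquad 0<s\le\delta\le1.
\]
Constants will be independent of $s$ and $\delta$. Let $\mathbf q=2+\nabla^2V(0)$, so that $\mathbf q>-\frac14$ by \eqref{BF}. We shall use the bound $|\psi|\le\sqrt x\,\|\psi\|_X$ and Hardy's inequality in the form
\begin{equation}\label{hardy2}
\int_0^yx^{-2}|h|^2dx\le4\int_0^y|h'|^2dx,\qquad h(0)=0.
\end{equation}

\begin{lemma}\label{lin}
Suppose $\psi_0(0)=0$ and $n:=\|\psi_0'\|_{L^2}+\|\sqrt u\,\psi_0'\|_{L^\infty}<\infty$. Let $B\in L^\infty(\Delta)$ be matrix valued, and let $\chi\in X$. Then the problem
\[
\psi_{uv}+x^{-2}\mathbf q\psi=x^{-1}B\chi,\qquad \psi(\cdot,0)=\psi_0,
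\]
has a unique solution in $X$, and $\|\psi\|_X\le A\big(n+\sqrt s\,\|B\|_{L^\infty}\|\chi\|_X\big)$, where $A$ depends only on $\mathbf q$.
\end{lemma}
\begin{proof}
Consider first a general right hand side $F\in L^2(\Delta)$. Let $\mathcal E[\psi]$ denote the sum of the two $L^2$ terms in $\|\psi\|_X$. Multiplying the equation by $2D\psi$ gives
\[
\pa_v\big(|\psi_u|^2+x^{-2}\psi\cdot\mathbf q\psi\big)+\pa_u\big(|\psi_v|^2+x^{-2}\psi\cdot\mathbf q\psi\big)=2F\cdot D\psi.
\]
Assume for the moment that $\psi$ and $D\psi$ vanish at $x=0$ and have finite $\mathcal E$. Integrate over the past of a point of $\Delta$. The flux through $x=\epsilon$ is a multiple of $\int D\psi\cdot(\psi_u-\psi_v)$. It tends to zero along a sequence $\epsilon\to0$, because $D\psi=O(\sqrt x)$ and $\psi_u-\psi_v\in L^2(\Delta)$. The future boundary of the region is a broken null path along which $x$ increases from $0$. The flux through it is coercive, by \eqref{hardy2} and $\mathbf q>-\frac14$. We obtain
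\begin{equation}\label{en}
\mathcal E[\psi]\le A\big(\|\psi_0'\|_{L^2}+\|F\|_{L^2(\Delta)}\big).
\end{equation}

For existence, let $\psi_0=0$ and let $F$ be smooth and supported in the interior of $\Delta$. With $t=u+v$, the equation is $\pa_t^2\psi+(-\pa_x^2+x^{-2}\mathbf q)\psi=F$. Solve it on $x>0$, with zero data at $t=0$, using the Friedrichs extension, whose form domain is $H^1_0$. The solution is a smooth function of $t$ with values in $H^1_0$, so \eqref{en} applies. It vanishes for $v\le0$ by finite speed of propagation. Density gives existence for all $F\in L^2$. Smooth data $\psi_0$ vanishing near $0$ are treated by subtracting a smooth extension vanishing near $x=0$, and general data again by density.

For uniqueness, extend a solution with zero data and source by zero to $v<0$. Mollify it along $D$, using translates from the past, and apply \eqref{en}.

Finally, let $F=x^{-1}B\chi$ and $\beta=\|B\|_{L^\infty}\|\chi\|_X$. Then $\|F\|_{L^2}\le2\sqrt s\,\beta$ by \eqref{hardy2}, and $|F|\le\beta x^{-1/2}$. Integrating the equation in $v$ gives
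\[
|\psi_u|\le|\psi_0'(u)|+A\,\mathcal E[\psi]\,x^{-1/2}+2\sqrt s\,\beta.
\]
Together with \eqref{en}, this is the stated estimate.
\end{proof}

\subsection{The non-linear problem at infinity}\label{nonlin}
\emph{The contraction.}
Given $(\ell,\psi)\in Z\times X$, set $\rho=\int_v^ue^\ell du'$ and $\phi=\rho\psi$. Define $\kappa$ and $\varpi$ by integrating \eqref{kv} from $x=0$, with $\kappa=e^\ell$ and $\varpi=M$ there. Then define $G$ and $H$ by \eqref{GH}. In this way \eqref{red} becomes a closed system for $(\ell,\psi)$, which every development satisfies near $\I$.

We claim that $G,H\in Z$. The space $Z$ is a Banach algebra. The function $\rho/x=\int_0^1e^{\ell(v+yx,v)}dy$ belongs to $Z$ and is bounded below. We have $|\phi|\le Cx^{3/2}$ and $|\phi_u|\le C\sqrt x$, so $\phi,\kappa\in Z$. The right hand side of the second equation in \eqref{kv} is bounded by
\[
C\big(|\psi_u|^2+x^{-2}|\psi|^2\big).
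\]
This has bounded integral in $u$ and is pointwise $O(x^{-1})$. Hence $\varpi$ is bounded and $\rho\varpi\in Z$. Lastly, $W/\rho$ is a sum of products of $\rho\psi_i\psi_j\in Z$ with smooth functions of $\phi$. The claim follows.

Each of these operations is a bounded multilinear map or a composition with a smooth function in $Z$. Thus $(\ell,\psi)\mapsto(G,H)$ is a smooth map of Banach spaces, bounded together with its derivative on bounded sets. At $x=0$ we have $\kappa=\rho_u=\rho/x$, so $H=\mathbf q$ there. Consequently $B=(\mathbf q-H)/x$ is a map into $L^\infty$ with the same properties.

For data $(\ell_0,\psi_0)$ on $v=0$, consider the map
\[
(\ell,\psi)\longmapsto\Big(\ell_0+\int_0^vG\,dv',\ \tilde\psi\Big),
\]
where $\tilde\psi$ is given by Lemma~\ref{lin} with this $B$ and with $\chi=\psi$. It is the sum of a bounded linear function of the data and a term which, on bounded sets, is $O(\sqrt s)$ together with its derivative. For data with $\mathcal N\le2\Lambda$ and for $s\le\delta_0(\Lambda,M,V)$, it is therefore a contraction of a ball in $Z\times X$. The fixed point solves \eqref{red} and depends smoothly on the data. Applied successively on thin strips in $v$, the same estimate shows that any two solutions in $Z\times X$ with the same data coincide. This is the uniqueness statement used in Section~\ref{local}.

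\medskip\noindent
\emph{Regularity.}
We use the familiar device of differentiating with respect to a translation parameter. Let $S$ be as in Proposition~\ref{bdy}. For small $|\tau|$, the segment $S+(\tau,\tau)$ lies in $\Q$. By \eqref{bc}, the induced data depend smoothly on $\tau$ in the norm $\mathcal N$. Solve \eqref{red} on the triangle over each of these segments, that is, with $s=\delta$. By uniqueness, the solutions agree with one another and with the original solution on overlaps. They are thus translates of a single solution, and smooth dependence on $\tau$ gives $D^j(\ell,\psi)\in Z\times X$ for all $j$. The identities
\[
\ell_u=D\ell-G,\qquad \psi_{uu}=\pa_uD\psi+x^{-2}H\psi,
\]
together with \eqref{kv}, trade $u$-derivatives for $D$-derivatives. By induction, the solution is smooth for $x>0$.

\medskip\noindent
\emph{The Einstein equations.}
Put $r=1/\rho$ and $\Omega^2=4\kappa\rho_u/\rho^2$. From \eqref{kv},
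\[
\pa_u\big(\kappa(1+\rho^2-2\varpi\rho^3)\big)=-\rho_uG=-\rho_{uv}.
\]
As $\rho_v=-\kappa$ at $x=0$, we get $\rho_v=-\kappa(1+\rho^2-2\varpi\rho^3)$. So $\varpi$ has its geometric meaning, and \eqref{rw}, \eqref{pw} and \eqref{Ru} hold. Differentiating \eqref{Ru} in $v$ gives \eqref{Ow}, since $r_u\ne0$. The same computation with $u$ and $v$ interchanged shows that
\[
\mathcal C=r\Omega^2\pa_v(\Omega^{-2}r_v)+r^2|\phi_v|^2
\]
satisfies $\pa_u\mathcal C=0$. Differentiating the definition of $\varpi$, we find
\[
\frac{\mathcal C}{2\kappa}=-D\varpi+\frac{|\phi_v|^2}{2\kappa\rho^2}-\frac{(1+\rho^2-2\varpi\rho^3)|\phi_u|^2}{2\rho_u\rho^2}-\frac{W\,D\rho}{\rho^4}.
\]
Fix $v$ and let $x\to0$. Applying $D$ to the integrated form of \eqref{kv} shows that $D\varpi\to0$. Moreover $D\rho=O(x)$, $D\phi=O(x^{3/2})$, and $\kappa/\rho_u=1+O(x)$. The sum of the last three terms is therefore $O(\sqrt y+y+x)$, where $y=x|\psi_u|^2+x^{-1}|\psi|^2$. Since $y/x$ is integrable in $u$, we have $y\to0$ along a sequence. Hence $\mathcal C=0$, which is \eqref{Rv}.

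The union of $\Q$ with the translated triangles is thus a development. By maximality it equals $\Q$. This proves Proposition~\ref{bdy}, and with it Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{conv}}
Non-radial null geodesics of $g$ project to timelike geodesics of
\[
\hat g=-\hat\Omega^2du\,dv,\qquad \hat\Omega^2=r^{-2}\Omega^2=4\kappa\rho_u,
\]
and we shall argue in terms of this metric. It is continuous up to $\I$.

Suppose that $M<0$ and $|\I|>\pi$. For $0<T\le\pi$, let $q_T\in\I$ be the point with $t=T$, and let $\Delta_T=\{0\le v\le u\le u(q_T)\}$. The trapped sphere on $\Sigma$ lies outside $J^-(\I)$, so $\Delta_T$ is a compact subset of $\Q\setminus\Gamma$.

Let $d(T)$ be the supremum of the $\hat g$-lengths $\int\hat\Omega\sqrt{\dot u\dot v}$ of causal curves in $\Delta_T$ from $(0,0)$ to $q_T$. It is attained, because these curves are uniformly Lipschitz in the parameter $u+v$, and length is upper semicontinuous by concavity of $\sqrt{\dot u\dot v}$. Dilating curves about $(0,0)$ shows that $d$ is continuous, with $d(0+)=0$.

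\medskip\noindent
\emph{A maximizing geodesic.}
In the coordinates $t=t(v)$ and $\rho$, with $\gamma=\kappa/a$,
\[
\hat g=-\gamma^2(1+\rho^2-2\varpi\rho^3)\,dt^2-2\gamma\,dt\,d\rho.
\]
By \eqref{kv}, $\gamma=1+o(\rho^3)$ and $\varpi=M+o(1)$. These estimates are uniform for $0\le t\le\pi$, since \eqref{bc} makes $v\mapsto\psi(v+\cdot,v)$ continuous in $H^1$. The curve $\rho=\epsilon\sin t$, $0\le t\le\pi$, therefore has length
\[
\int_0^\pi\sqrt{1+2\dot\rho+\rho^2-2M\rho^3+o(\epsilon^3)}\;dt=\pi-\frac43M\epsilon^3+o(\epsilon^3).
\]
So $d(\pi)>\pi$. Taking $T$ slightly below the first value at which $d=\pi$, we get
\[
T<d(T)<\pi.
\]

A maximizing curve for this $T$ is not contained in $\I$. Any of its components off $\I$ is a geodesic with both ends on $\I$. It cannot be null, since $u$ or $v$ would then be constant on it. We thus have a maximizing timelike geodesic, parametrized by proper time $\tau\in(0,\tau_1)$, with $\tau_1<\pi$ and $\rho\to0$ at both ends. Its second variation gives
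\begin{equation}\label{index}
\int_0^{\tau_1}\big(\dot\xi^2+\hat K\xi^2\big)d\tau\ge0\qquad\text{for all }\xi\in C_c^\infty(0,\tau_1),
\end{equation}
where $\hat K=2\hat\Omega^{-2}\pa_u\pa_v\log\hat\Omega^2$ is the curvature of $\hat g$, and dots now denote $d/d\tau$.

\medskip\noindent
\emph{Focusing.}
Equations \eqref{Ru} and \eqref{Rv} say that the $uu$ and $vv$ components of the $\hat g$-Hessian of $\rho$ are $\rho|\phi_u|^2$ and $\rho|\phi_v|^2$. Using also \eqref{Ow} and $\hat\Omega^2\dot u\dot v=1$, we find
\begin{align*}
\ddot\rho&=\rho\big(|\phi_u|^2\dot u^2+|\phi_v|^2\dot v^2\big)+2\hat\Omega^{-2}\rho_{uv},\\
\hat K&=1+2\ddot\rho/\rho-2|\dot\phi|^2.
\end{align*}
The term $2\hat\Omega^{-2}\rho_{uv}=G/(2\kappa)$ is bounded on $\Delta_T$. Hence $\ddot\rho\ge-C$, and so $\rho\le C\tau(\tau_1-\tau)$.

Let $h=\sin\big(\tau+\frac12(\pi-\tau_1)\big)$, which is positive on $[0,\tau_1]$, and let $\xi_0=\rho^2/h$. Since $\ddot h=-h$,
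\[
1+2\frac{\ddot\rho}\rho-\frac{\ddot\xi_0}{\xi_0}=-2\Big(\frac{\dot\rho}\rho-\frac{\dot h}h\Big)^2.
\]
Inserting $\xi=\chi\xi_0$ in \eqref{index}, with $\chi\in C_c^\infty(0,\tau_1)$, we obtain
\[
2\int\chi^2\xi_0^2\Big(\frac{\dot\rho}\rho-\frac{\dot h}h\Big)^2d\tau\le\int\dot\chi^2\xi_0^2\,d\tau.
\]
As $\xi_0$ vanishes quadratically at the ends, we can let $\chi\to1$ with the right hand side tending to zero. Thus $\rho$ is a positive multiple of $h$. This contradicts $\rho\to0$, and so $|\I|\le\pi$.

\medskip\noindent
\emph{Construction of data.}
If (PM) fails, there are time-symmetric admissible data on $\mathbb R^3$ with $M<0$. After a small perturbation, $\phi$ equals a constant $\phi_c$ on some interval $[0,r_1]$. Solve \eqref{ode} for the same profile, but with $m(0)=\epsilon>0$. For small $\epsilon$ the total mass remains negative, and $1-\mu>0$ beyond a simple zero $r_\epsilon\approx2\epsilon$.

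On $r_\epsilon<r\le r_1$, the resulting metric is that of a static slice in the vacuum black hole with mass $\epsilon$ and cosmological constant $2V(\phi_c)$. Keeping this slice fixed near $r_1$, bend it into a spacelike hypersurface which crosses the future horizon of that black hole. Equip it with $\phi=\phi_c$ and zero normal derivative. The constraints hold, and $r_u<0$ throughout. We obtain admissible data on $\mathbb R\times\mathbb S^2$ with a trapped sphere and negative mass.\qed

\end{document}
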